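\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\SMB}{\textsc{Submodular Minimum Bisection}}
\newcommand{\Wone}{\mathsf{W}[1]}

\title{Parameterized Complexity of Submodular Minimum Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A connectivity function is an integer-valued symmetric submodular function
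that vanishes on the empty set. In \SMB{}, we are given such a function~$f$
on an $n$-element set and an integer~$k$, and we look for a set~$X$ of size
$n/2$ with $f(X)\le k$. For edge cuts of graphs this problem is
fixed-parameter tractable with parameter~$k$. Oum and Soko{\l}owski asked
whether the same is true for all connectivity functions. We show that the
answer is no, and that it becomes yes if an arbitrarily small constant
relative imbalance is allowed:
\begin{itemize}
\item For each fixed $k\ge1$, every randomized algorithm needs
$\Omega(n^{k+1})$ evaluations of~$f$. The problem is also $\Wone$-hard for
graphic matroids, for the cut-rank functions of bipartite graphs, and for
hypergraph cuts.
\item If a solution exists, then a set~$X$ with $f(X)\le k$ and
$\bigl||X|-n/2\bigr|\le\eps n$ can be found in randomized
$(20k/\eps)^{4k}n^{O(1)}$ time. The exponent of $1/\eps$ is optimal up to a
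constant factor.
\item The exact problem can be solved in $(2n)^{3k}n^{O(1)}$ time. More
generally, all sets of value at most~$k$ can be encoded by a list of at most
$2(2n)^{3k}$ items, which improves the $O(n^{4k})$ bound of Oum and
Soko{\l}owski.
\end{itemize}
\end{abstract}

\section{Introduction}
\label{sec:intro}

This paper concerns balanced cuts of small value. Suppose that we wish to
split the vertices of a graph into two equal halves with at most $k$ edges
between them. Cygan, Lokshtanov, Pilipczuk, Pilipczuk, and
Saurabh~\cite{CLPPS} proved that this problem, \textsc{Minimum Bisection}, is
fixed-parameter tractable with parameter~$k$. Counting edges, however, is
only one way to measure a cut. Dense graphs are decomposed along cuts of
small rank, matroids along separations of small order, and hypergraphs along
cuts that split few hyperedges.

These measures have a common abstraction. A \emph{connectivity function} on a
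finite set~$V$ is a function $f\colon 2^V\to\mathbb{Z}$ such that for all
$X,Y\subseteq V$,
\[
f(\emptyset)=0,\qquad f(X)=f(V\setminus X),\qquad
f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y).
\]
We write $n=|V|$, and we call a subset of size $n/2$ a \emph{bisection}.

\begin{center}
\fbox{\parbox{0.92\linewidth}{
\SMB{}:\\[3pt]
\begin{tabular}{lp{0.8\linewidth}}
Input: & A connectivity function $f$ on a set $V$ of even size, and an
integer $k\ge 0$.\\
Task: & Find a bisection $X$ with $f(X)\le k$, or report that there is none.
\end{tabular}}}
\end{center}

Oum and Soko{\l}owski~\cite{OS} recently proved that this problem is solvable
in polynomial time for each fixed~$k$. They asked whether it is
fixed-parameter tractable for connectivity functions other than edge cuts,
and in particular whether it is so for all connectivity
functions~\cite[Section~7]{OS}.

\subsection{Our Contributions and Techniques}

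We answer the general question in the negative, and we determine, up to a
constant factor in the exponent, how the complexity depends on the permitted
imbalance. Our results are the following; see also Table~\ref{tab:summary}.
\begin{enumerate}
\item For each fixed $k\ge1$, \SMB{} requires $\Omega(n^{k+1})$ value queries,
even for randomized algorithms and even for connectivity functions of
matroids. The bound persists if the output may have value $g(k)$ for any
function~$g$ (Corollary~\ref{cor:oracle}). No complexity assumption is needed.
\item The problem is $\Wone$-hard for graphic matroids, for cut-rank
functions of bipartite graphs, and for hypergraph cut functions
(Theorem~\ref{thm:w1}).
\item If the size of the output may differ from $n/2$ by $\eps n$, then the
problem can be solved in randomized $(20k/\eps)^{4k}n^{O(1)}$ time for every
connectivity function (Corollary~\ref{cor:scheme}). The bound~$k$ on the value
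is not relaxed. An exponent linear in~$k$ is necessary
(Corollary~\ref{cor:oracle}).
\item The sets of value at most~$k$ form a union of at most $2(2n)^{3k}$
cubes, where a cube consists of a fixed set together with an arbitrary
selection from a list of disjoint blocks (Theorem~\ref{thm:exact}). The
previous bound was $O(n^{4k})$~\cite{OS}, and $\Omega(n^{2k})$ cubes may be
needed (Proposition~\ref{prop:cycle}).
\end{enumerate}

We now outline the proofs. The two lower bounds are short. In both, a little
more than half of the ground set forms a highly connected part. Every
bisection must cut a few elements off this part, and doing so cheaply requires
finding a small set of unusually low rank.

Most of the work goes into the algorithms. Both maintain sets $A$ and~$B$ of
elements assigned to the two sides, and examine the distributive lattice of
the cheapest sets separating $A$ from~$B$. Birkhoff's representation of this
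lattice singles out a cube inside it. If the unknown solution is not in this
cube, then one of two things happens. The solution may disagree with the
partition in the representation, and recording this raises the cost of
separating $A$ from~$B$. Otherwise it omits a non-maximal block of the
representation. We show that recording such an omission raises
$f(A)+f(B)-f(A\cup B)$, a quantity that symmetry bounds by~$2k$. This gives a
search tree of depth~$3k$.

For the approximation scheme, we replace each branching by a random sample.
Disagreements of small total size are unlikely to be sampled, and we remove
them by uncrossing the solution with members of the lattice. The result is
stronger than approximate balance: with probability independent of~$n$, we
obtain a cube that contains a set within Hamming distance $\eps n$ of the
unknown solution.

\subsection{Related Work}

The encoding by cubes is due to Oum and Soko{\l}owski~\cite{OS}. It
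generalizes a theorem of Boja\'nczyk et al.~\cite{LowRank} on cut-rank, and it
yields an $n^{4k+O(1)}$-time algorithm for \SMB{} for fixed~$k$. Our
improvement concerns the length of the list and the running time at unit
oracle cost, not the number of oracle calls. Some parameterized algorithms for
edge cuts do extend to all connectivity functions; Huynh et al.~\cite{HKOSS}
showed this for multiway partition.

Feige and Mahdian~\cite{FM} considered vertex separators in graphs. For fixed
$\eps>0$, they find a separator of size~$k$ whose balance is within~$\eps$ of
the target in $2^{O(k)}n^{O(1)}$ time. The idea of sampling terminals at the
price of a small loss in balance comes from their work, where the analysis
uses a bound on the VC-dimension. For connectivity functions, already the sets
of value at most~$1$ can have VC-dimension~$n$, as a single spanning hyperedge
shows. Measuring progress by the value of a minimum separation is standard in
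parameterized cut algorithms, such as those based on important
separators~\cite{Book} or flow-augmentation~\cite{KKPW}.

Our lower bounds adapt known methods. Hiding a dependent set in a uniform
matroid is a classical way to prove oracle lower bounds~\cite{JK}. Svitkina
and Fleischer~\cite{SF} used a hidden set to show that submodular balanced cut
is hard to approximate with polynomially many queries. The optimum in their
instances grows with~$n$, so their result does not exclude fixed-parameter
tractability. Our reduction from \textsc{Clique} follows the pattern of
Marx~\cite{Marx} for cutting off a prescribed number of vertices and of van
Bevern et al.~\cite{BFSS} for vertex bisection.

\section{Preliminaries}
\label{sec:prelim}

We write $[t]=\{1,\dots,t\}$ and $X+v=X\cup\{v\}$, and $\sd$ denotes the
symmetric difference. For a function $w$ on~$V$ we let
$w(X)=\sum_{v\in X}w(v)$.

\paragraph*{Connectivity Functions}
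Unless $f$ is given explicitly, we access it through a value oracle, and a
query takes unit time. Note that $f\ge0$, since
$2f(X)=f(X)+f(V\setminus X)\ge f(V)+f(\emptyset)=0$. We use three standard
examples.
\begin{itemize}
\item The connectivity function of a matroid on~$V$ with rank function~$r$ is
$X\mapsto r(X)+r(V\setminus X)-r(V)$.
\item The \emph{cut-rank} of a vertex set~$X$ in a graph is the rank over
$\mathrm{GF}(2)$ of the $X\times(V\setminus X)$ submatrix of the adjacency
matrix.
\item The \emph{cut function} of a hypergraph counts the hyperedges that meet
both $X$ and $V\setminus X$.
\end{itemize}

\paragraph*{Cubes}
Let $W,P_1,\dots,P_s$ be pairwise disjoint subsets of~$V$, with each $P_j$
non-empty. The family
\[
\Bigl\{W\cup\bigcup_{j\in S}P_j : S\subseteq[s]\Bigr\}
\]
is the \emph{cube} with \emph{base}~$W$ and \emph{blocks} $P_1,\dots,P_s$. The
usual dynamic program for \textsc{Subset Sum} finds, in polynomial time, a
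member of a given cube whose size is closest to a given number.

\paragraph*{Distributive Lattices}
A \emph{state} is a pair $(A,B)$ of disjoint subsets of~$V$. A set~$X$
\emph{respects} $(A,B)$ if $A\subseteq X\subseteq V\setminus B$. A state
$(A',B')$ \emph{extends} $(A,B)$ if $A\subseteq A'$ and $B\subseteq B'$. Let
\[
\mu(A,B)=\min\{f(X): X\text{ respects }(A,B)\},
\]
and let $\LL(A,B)$ be the family of sets attaining this minimum. By
submodularity, $\LL(A,B)$ is closed under union and intersection. Birkhoff's
representation theorem therefore takes the following form.

\begin{theorem}[Birkhoff~\cite{Birkhoff}]
\label{thm:birkhoff}
For each state $(A,B)$ there are a partition of~$V$ into two possibly empty
sets $A^*\supseteq A$ and $B^*\supseteq B$ and further non-empty sets, called
\emph{atoms}, and a partial order on the atoms, with the following property.
A set belongs to $\LL(A,B)$ if and only if it is the union of~$A^*$ and a
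downward closed family of atoms.
\end{theorem}

The value $\mu(A,B)$ can be computed in polynomial time by submodular function
minimization~\cite{Schrijver}. Comparing it with the values $\mu(A+u,B)$,
$\mu(A,B+v)$ and $\mu(A+u,B+v)$ determines $A^*$, $B^*$, the atoms and their
order. Hence the representation can be computed in polynomial time as well.

\paragraph*{Parameterized Complexity}
A problem is \emph{fixed-parameter tractable} (FPT) with parameter~$k$ if it
can be solved in $g(k)n^{O(1)}$ time for a computable function~$g$. An
\emph{$\mathsf{XP}$ algorithm} runs in polynomial time for each fixed~$k$. The
\textsc{Clique} problem asks whether a graph has $k$ pairwise adjacent
vertices. It is $\Wone$-hard, and under the Exponential Time Hypothesis (ETH)
it has no $g(k)n^{o(k)}$-time algorithm; see~\cite{Book}.

\section{Algorithms for small $k$}
\label{sec:alg}

We begin with a construction and three lemmas shared by both algorithms.

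Fix a state $(A,B)$ with its representation from
Theorem~\ref{thm:birkhoff}. Let $P_1,\dots,P_s$ be the maximal atoms. Let
$C_1,\dots,C_t$ be the other atoms, listed along a linear extension of the
partial order. For $0\le i\le t$ put
\[
W_i=A^*\cup C_1\cup\dots\cup C_i ,
\]
and let $\QQ(A,B)$ be the cube with base~$W_t$ and blocks $P_1,\dots,P_s$. By
Theorem~\ref{thm:birkhoff}, the lattice $\LL(A,B)$ contains each $W_i$, the
set $V\setminus B^*$, and every member of $\QQ(A,B)$. In particular, $f$ has
the constant value $\mu(A,B)$ on $\QQ(A,B)$. We use this notation whenever the
state is clear from the context.

Our first measure of progress is~$\mu$. We say that each of the following
states \emph{breaks} $(A,B)$:
\begin{itemize}
\item $(A,B+v)$, where $v\in A^*\setminus A$;
\item $(A+v,B)$, where $v\in B^*\setminus B$;
\item $(A+u,B+v)$, where $u$ and $v$ are distinct elements of the same atom.
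\end{itemize}
Such a state extends $(A,B)$, and no member of $\LL(A,B)$ respects it. As $f$
is integer-valued, we get the following.

\begin{observation}
\label{obs:break}
If $(A',B')$ breaks $(A,B)$, then $\mu(A',B')\ge\mu(A,B)+1$.
\end{observation}

Our second measure of progress is
\[
I(A,B)=f(A)+f(B)-f(A\cup B).
\]

\begin{lemma}
\label{lem:mono}
If $(A',B')$ extends $(A,B)$, then $I(A',B')\ge I(A,B)$. Moreover,
\[
0\le I(A,B)\le I(A^*,B^*)\le 2\mu(A,B).
\]
\end{lemma}

\begin{proof}
Submodularity for the sets $A'$ and $A\cup B$ gives
\[
I(A',B)-I(A,B)=f(A')+f(A\cup B)-f(A)-f(A'\cup B)\ge0 .
\]
In the same way $I(A',B')\ge I(A',B)$, which proves the first statement. Now
apply it to the sequence of states $(\emptyset,\emptyset)$, $(A,B)$,
$(A^*,B^*)$, $(A^*,V\setminus A^*)$. We have $I(\emptyset,\emptyset)=0$, and
symmetry gives $I(A^*,V\setminus A^*)=2f(A^*)=2\mu(A,B)$.
\end{proof}

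The next lemma is the main step. Excluding a non-maximal atom does not
raise~$\mu$, but it does raise~$I$.

\begin{lemma}
\label{lem:pin}
For each $i\in[t]$ we have $I(W_{i-1},B^*\cup C_i)\ge I(A^*,B^*)+1$.
\end{lemma}

\begin{proof}
Write $W=W_{i-1}$ and $C=C_i$. By definition,
\begin{equation}
\label{eq:pin}
\begin{split}
I(W,B^*\cup C)-I(W,B^*)
={}&\bigl[f(B^*\cup C)-f(B^*)\bigr]\\
&-\bigl[f(W\cup B^*\cup C)-f(W\cup B^*)\bigr].
\end{split}
\end{equation}
The set $V\setminus(B^*\cup C)$ respects $(A,B)$. It contains an atom
above~$C$ but not $C$ itself, so it is not in $\LL(A,B)$. By symmetry and
integrality,
\[
f(B^*\cup C)\ge\mu(A,B)+1=f(B^*)+1 .
\]
Thus the first bracket in~\eqref{eq:pin} is at least~$1$. By submodularity,
the second bracket is at most $f(W\cup C)-f(W)=f(W_i)-f(W_{i-1})=0$. Finally,
$I(W,B^*)\ge I(A^*,B^*)$ by Lemma~\ref{lem:mono}.
\end{proof}

We will also use the following standard uncrossing argument.

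\begin{lemma}
\label{lem:round}
If $Y$ respects $(A,B)$ and $0\le i\le t$, then
$f\bigl((Y\cup W_i)\setminus B^*\bigr)\le f(Y)$.
\end{lemma}

\begin{proof}
Suppose that $Z$ respects $(A,B)$ and that $L\in\LL(A,B)$. Both $Z\cap L$ and
$Z\cup L$ respect $(A,B)$, so both have value at least $f(L)$. By
submodularity, both have value at most $f(Z)$. Apply this first to $Z=Y$ and
$L=W_i$, and then to $Z=Y\cup W_i$ and $L=V\setminus B^*$.
\end{proof}

Section~\ref{sec:exact} gives the exact algorithm, and
Section~\ref{sec:approx} gives the approximation scheme.

\subsection{$\mathsf{XP}$ algorithm for parameter $k$}
\label{sec:exact}

\begin{theorem}
\label{thm:exact}
Given a connectivity function~$f$ on $n\ge1$ elements and an integer $k\ge0$,
one can compute in $(2n)^{3k}n^{O(1)}$ time a list of at most $2(2n)^{3k}$
cubes whose union is $\{X\subseteq V: f(X)\le k\}$. Moreover, $f$ is constant
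on each of these cubes.
\end{theorem}

\begin{proof}
We build a search tree whose nodes are labeled by states, with root
$(\emptyset,\emptyset)$. At a node $(A,B)$ we fix an element $u_C$ in each
atom~$C$, and we consider the following states:
\begin{enumerate}
\item[(a)] $(A,B+v)$ for each $v\in A^*\setminus A$, and $(A+v,B)$ for each
$v\in B^*\setminus B$;
\item[(b)] $(A+u_C,B+v)$ and $(A+v,B+u_C)$ for each atom~$C$ and each
$v\in C\setminus\{u_C\}$;
\item[(c)] $(W_{i-1},B^*\cup C_i)$ for each $i\in[t]$.
\end{enumerate}
Those with $\mu\le k$ become the children of the node. We output the cube
$\QQ(A,B)$ of every node. On each of these cubes, $f$ is constant and at
most~$k$.

Let us bound the size of the tree. An atom~$C$ contributes at most $2|C|-1$
children, so a node has at most $2n$ children. Every child extends its parent,
so neither $\mu$ nor $I$ decreases along an edge of the tree. A child of type
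(a) or~(b) has larger~$\mu$ by Observation~\ref{obs:break}. A child of
type~(c) has larger~$I$ by Lemmas~\ref{lem:pin} and~\ref{lem:mono}. Since
$0\le\mu+I\le3\mu\le3k$ at every node, the depth is at most~$3k$. Hence there
are at most $\sum_{j=0}^{3k}(2n)^j\le2(2n)^{3k}$ nodes, and each is processed
in polynomial time.

It remains to show that every set~$X$ with $f(X)\le k$ lies in one of the
cubes. Every state respected by~$X$ has $\mu\le k$. Take a deepest node
$(A,B)$ respected by~$X$; such a node exists because $X$ respects the root.
Then $X$ respects none of the states in (a)--(c). By~(a), we have
$A^*\subseteq X$ and $B^*\cap X=\emptyset$. By~(b), each atom is contained
in~$X$ or disjoint from it. If some $C_i$ were disjoint from~$X$, then $X$
would respect the state in~(c) for the least such~$i$. Therefore
$W_t\subseteq X$, and $X\in\QQ(A,B)$.
\end{proof}

Keeping only the cubes of value~$k$ encodes the sets with $f(X)=k$, which is
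the form used in~\cite{OS}. Searching each cube for a member of size $n/2$
gives the following.

\begin{corollary}
\label{cor:xp}
\SMB{} can be solved deterministically in $(2n)^{3k}n^{O(1)}$ time.
\end{corollary}

The exponent $3k$ in the length of the list cannot be lowered below~$2k$.

\begin{proposition}
\label{prop:cycle}
For all $k\ge1$ and $n>2k$ there is a connectivity function~$f$ on $n$
elements such that $\{X:f(X)\le k\}$ is not a union of fewer than
$16^{-k}\binom{n}{2k}$ cubes.
\end{proposition}

\begin{proof}
Let $f(X)$ be half the number of edges leaving~$X$ in a cycle on~$V$; this is
an integer. Any $2k$ edges of the cycle form a cut, so at least
$\binom{n}{2k}$ sets have value~$k$. Consider a cube with $s\ge2$ blocks on
which $f\le k$. At least two edges leave each block, so at least $s$ distinct
edges leave some block. A uniformly random member of the cube cuts each of
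these edges with probability~$1/2$. Hence $s/2\le2k$, and the cube has at most
$16^k$ members. The same bound clearly holds if $s\le1$.
\end{proof}

\subsection{FPT algorithm for parameter $(k,1/\eps)$}
\label{sec:approx}

We prove a more general statement, which allows weights and approximates an
arbitrary set of small value. The case $k=0$ is covered by
Theorem~\ref{thm:exact}, so we assume $k\ge1$.

\begin{theorem}
\label{thm:sample}
There is a randomized algorithm that, given a connectivity function~$f$, an
integer $k\ge1$ and a probability distribution~$w$ on~$V$, outputs at most
$4k+1$ cubes in $k\,n^{O(1)}$ time, counting unit time for drawing a sample.
All members of these cubes have value at most~$k$. For every set~$X$ with
$f(X)\le k$ and every $0<\eps\le1$, with probability at least
$\bigl(\eps/(20k)\bigr)^{4k}$ one of the cubes contains a set~$Z$ with
$w(X\sd Z)\le\eps$.
\end{theorem}

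\paragraph*{Description of the algorithm.}
Algorithm~\ref{alg:sample} follows a single random sequence of states. In each
step it draws an element~$v$ and assumes that $\QQ(A,B)$ disagrees with the
unknown set at~$v$. It does not need to know~$\eps$.

Line~\ref{li:pin} differs from case~(c) of the search tree: it excludes
only~$v$, and not the whole atom~$C_i$. The reason is that the unknown set may
contain a part of~$C_i$ of very small weight. We would be unlikely to sample
this part, and removing it could increase the value of the set.

\begin{algorithm}[ht]
\caption{Sampling cubes for $(f,k,w)$.}
\label{alg:sample}
\begin{algorithmic}[1]
\State Set $(A,B):=(\emptyset,\emptyset)$ and output $\QQ(A,B)$.
\For{$4k$ steps}
  \State Compute $A^*$, $B^*$, $C_1,\dots,C_t$ and $P_1,\dots,P_s$ for $(A,B)$.
  \State Draw $v\in V$ according to $w$.
  \If{$v\in A^*\setminus A$} add $v$ to $B$.
  \ElsIf{$v\in B^*\setminus B$} add $v$ to $A$.
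  \ElsIf{$v\in C_i$ for some $i$} set $(A,B):=(W_{i-1},B^*+v)$. \label{li:pin}
  \ElsIf{$v\in P_j$ for some $j$}
     \State Draw $u\in P_j$ with probability $w(u)/w(P_j)$.
     \If{$u\ne v$} add one of $u,v$ to $A$ and the other to $B$, by a fair coin.
     \EndIf
  \EndIf
  \If{$\mu(A,B)\le k$} output $\QQ(A,B)$.
  \EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
The bounds on the running time, the number of cubes and their values are
immediate. Fix $X$ and~$\eps$, and let $\delta=\eps/(5k)$. In the analysis we
maintain a set~$Y$, initially equal to~$X$, that respects the current state
and satisfies $f(Y)\le k$. While such a set exists we have $\mu(A,B)\le k$, so
the cube of the current state is part of the output.

Given $(A,B)$ and~$Y$, define pairwise disjoint sets $E_0,\dots,E_{t+1}$ as
follows. Let
\[
E_0=(A^*\setminus Y)\cup(B^*\cap Y),
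\qquad
E_i=C_i\setminus Y\quad\text{for } i\in[t].
\]
For each $j\in[s]$, call the one of $P_j\cap Y$ and $P_j\setminus Y$ with
smaller weight the \emph{light part} of~$P_j$, breaking ties arbitrarily, and
call the other one the \emph{heavy part}. Let $E_{t+1}$ be the union of the
light parts, and let $E=E_0\cup\dots\cup E_{t+1}$. The set $Y\sd E$ contains
$W_t$, avoids~$B^*$, and splits no~$P_j$. Hence
\begin{equation}
\label{eq:incube}
Y\sd E\in\QQ(A,B).
\end{equation}

If $w(E)\le\delta$, we say that the run \emph{succeeds} at this state, and we
ignore the remaining steps. Otherwise, let $p$ be the least index with
$w(E_0\cup\dots\cup E_p)>\delta$. We call the next step \emph{good} if
\begin{itemize}
\item $v\in E_0\cup\dots\cup E_p$, and
\item in the case $v\in E_{t+1}$, the element~$u$ is drawn from the heavy part
of its atom, and the coin adds to~$A$ the one of $u,v$ that lies in~$Y$.
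\end{itemize}
Conditioned on all earlier choices, the step is good with probability at least
$\delta\cdot\frac12\cdot\frac12=\delta/4$.

\begin{claim}
\label{clm:invariant}
After a good step, the new state is respected by a set~$Y'$ with $f(Y')\le k$
and $w(Y\sd Y')\le\delta$.
\end{claim}

\begin{proof}
Suppose that $v\in E_0$. Since $Y$ respects $(A,B)$, either
$v\in A^*\setminus A$ and $v\notin Y$, or $v\in B^*\setminus B$ and $v\in Y$.
In both cases $Y$ respects the new state. If $v\in E_{t+1}$, then $Y$ respects
the new state by the definition of a good step. In these cases we take $Y'=Y$.

Now suppose that $v\in E_i$ for some $i\in[t]$, and take
$Y'=(Y\cup W_{i-1})\setminus B^*$. As $v\notin Y\cup W_{i-1}$, this set
respects $(W_{i-1},B^*+v)$. Lemma~\ref{lem:round} gives $f(Y')\le k$. Finally,
$Y\sd Y'=E_0\cup\dots\cup E_{i-1}$, which has weight at most~$\delta$ because
$i\le p$.
\end{proof}

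After each good step we replace $Y$ by~$Y'$.

\begin{claim}
\label{clm:length}
A sequence of good steps starting from $(\emptyset,\emptyset)$ has length at
most~$4k$.
\end{claim}

\begin{proof}
For a state $(A,B)$, write $\mu=\mu(A,B)$, $I=I(A,B)$ and $J=I(A^*,B^*)$, and
define
\[
\Psi=2\mu+\min\{I+1,\,J\}.
\]
By Lemma~\ref{lem:mono} we have $0\le I\le J\le2\mu$. By
Claim~\ref{clm:invariant} we have $\mu\le k$ along the sequence, and so
$0\le\Psi\le4k$. It suffices to show that each good step increases~$\Psi$ by
at least~$1$. Primes will refer to the state after the step.

If $v\in E_0\cup E_{t+1}$, then the new state breaks the old one. Hence
$\mu'\ge\mu+1$ and $J'\ge I'\ge I$, which gives
\[
\Psi'\ge2\mu+2+I\ge\Psi+1 .
\]

Suppose that $v\in E_i$ for some $i\in[t]$, so that the new state is
$(W_{i-1},B^*+v)$. This state extends $(A^*,B^*)$, and hence $I'\ge J$. It is
respected by $W_{i-1}\in\LL(A,B)$. Thus $\mu'=\mu$, and the new lattice is a
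subfamily of $\LL(A,B)$. Each of its members contains $W_{i-1}$ and avoids
$B^*+v$. Since no member of $\LL(A,B)$ splits~$C_i$, each member of the new
lattice in fact avoids $B^*\cup C_i$. By Lemmas~\ref{lem:mono}
and~\ref{lem:pin},
\[
J'\ge I(W_{i-1},B^*\cup C_i)\ge J+1 .
\]
Therefore $\Psi'\ge2\mu+J+1\ge\Psi+1$.
\end{proof}

With probability at least $(\delta/4)^{4k}=\bigl(\eps/(20k)\bigr)^{4k}$, every
step is good until the run succeeds or ends. In this event the run does
succeed. Indeed, otherwise a further good step would be possible after $4k$
good steps, contrary to Claim~\ref{clm:length}.

Consider the state at which the run succeeds, and let $Z=Y\sd E$.
By~\eqref{eq:incube}, $Z$ lies in one of the output cubes. By
Claim~\ref{clm:invariant},
\[
w(X\sd Z)\le w(X\sd Y)+w(E)\le4k\delta+\delta\le\eps. \qedhere
\]
\end{proof}

\begin{corollary}
\label{cor:scheme}
Let $k\ge1$, $0<\eps\le1$ and $0\le m\le n$. If some set of size~$m$ has value
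at most~$k$, then a set~$Z$ with $f(Z)\le k$ and $\bigl||Z|-m\bigr|\le\eps n$
can be found with probability at least $2/3$ in $(20k/\eps)^{4k}n^{O(1)}$ time.
\end{corollary}

\begin{proof}
If $k\ge n$, we may simply try all subsets. Otherwise, run
Algorithm~\ref{alg:sample} independently $\lceil2(20k/\eps)^{4k}\rceil$ times
with the uniform distribution on~$V$. Among the members of all the resulting
cubes, return one whose size is closest to~$m$. By Theorem~\ref{thm:sample},
the failure probability is at most $e^{-2}<1/3$.
\end{proof}

\section{Hardness for parameter $k$}
\label{sec:hardness}

We now show that the loss of balance in Corollary~\ref{cor:scheme} is
unavoidable. Section~\ref{sec:oracle} treats the oracle model, and
Section~\ref{sec:w1} treats explicitly given functions.

\subsection{A lower bound in the oracle model}
\label{sec:oracle}

\begin{theorem}
\label{thm:oracle}
Let $1\le k<h$ be integers, and let $n\ge2h$ be even. Suppose that a randomized
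algorithm, given a value oracle for the connectivity function of an
$n$-element matroid, distinguishes with probability at least $2/3$ between the
following two cases:
\begin{itemize}
\item some bisection has value at most~$k$;
\item every bisection has value at least~$h$.
\end{itemize}
Then it makes at least $\frac13\bigl(\frac{n}{4h^2}\bigr)^{k+1}$ queries in
the worst case.
\end{theorem}

\begin{proof}
Fix a set $U\subseteq V$ with $|U|=n/2+h$, so that $|U|\ge2h$. The elements
outside~$U$ will be loops in all our matroids.

Let $M_0$ be the matroid whose independent sets are the subsets of~$U$ of size
at most~$h$. Its rank function on subsets of~$U$ is $r_0(S)=\min\{|S|,h\}$, and
its connectivity function is
\[
f_0(X)=\min\{|U\cap X|,\,|U\setminus X|,\,h\}.
\]
If $X$ is a bisection, then each of $U\cap X$ and $U\setminus X$ has at most
$n/2$ elements, so each has at least~$h$. Hence every bisection has value~$h$.

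For a set $F\subseteq U$ of size~$h$, let $M_F$ be the laminar matroid whose
independent sets are the sets $S\subseteq U$ with $|S|\le h$ and
$|S\cap F|\le k$. Its rank function on subsets of~$U$ is
\[
r_F(S)=\min\{|S|,\,h,\,k+|S\setminus F|\}.
\]
Let $f_F$ be its connectivity function. We have $r_F(F)=k$ and
$r_F(U\setminus F)=r_F(U)=h$. Thus $U\setminus F$ is a bisection with
$f_F(U\setminus F)=k$.

Choose $F$ uniformly at random, and fix $S\subseteq U$. If $r_F(S)\ne r_0(S)$,
then $|S\cap F|\ge k+1$ and $|S\setminus F|<h$; the latter implies $|S|<2h$. A
union bound over the $(k+1)$-element subsets of~$S$ gives
\[
\Pr[r_F(S)\ne r_0(S)]
\le\binom{2h}{k+1}\Bigl(\frac{h}{|U|}\Bigr)^{k+1}
\le\frac12\Bigl(\frac{4h^2}{n}\Bigr)^{k+1}.
\]
Applying this to $U\cap X$ and $U\setminus X$, we get
$\Pr[f_F(X)\ne f_0(X)]\le(4h^2/n)^{k+1}$ for each fixed $X\subseteq V$.

Suppose that the algorithm makes at most $q$ queries. Fix its random choices,
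and consider the queries it makes on~$f_0$. Except with probability at most
$q(4h^2/n)^{k+1}$ over~$F$, the function $f_F$ gives the same answers, and then
the algorithm returns the same output. On the other hand, the probabilities of
reporting the first case on $f_F$ and on~$f_0$ differ by at least~$1/3$. Hence
$q(4h^2/n)^{k+1}\ge1/3$.
\end{proof}

\begin{corollary}
\label{cor:oracle}
The following hold for randomized algorithms in the value oracle model.
\begin{enumerate}
\item[(i)] For each fixed $k\ge1$, \SMB{} requires $\Omega(n^{k+1})$ queries.
In particular, it is not fixed-parameter tractable with parameter~$k$.
\item[(ii)] For any function~$g$, the same bound holds for finding a bisection
of value at most $g(k)$ whenever one of value at most~$k$ exists.
\item[(iii)] If an algorithm has the guarantee of Corollary~\ref{cor:scheme}
and makes at most $g(k)(1/\eps)^{a(k)}n^{c}$ queries, then $a(k)\ge k+1-c$.
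\end{enumerate}
\end{corollary}

\begin{proof}
For~(i), take $h=k+1$ in Theorem~\ref{thm:oracle}. For~(ii), take an integer
$h>\max\{k,g(k)\}$, and check the returned set with one more query. For~(iii),
take $\eps=1/(2n)$ and $m=n/2$. The algorithm then finds an exact bisection,
so (i) applies.
\end{proof}

\subsection{$\Wone$-hardness for explicit functions}
\label{sec:w1}

We need two known facts about matroids. The first says that the vertical
connectivity of a graphic matroid is at least the vertex connectivity of its
graph.

\begin{proposition}[see {\cite[Section~8.6]{Oxley}}]
\label{prop:vertical}
Let $H$ be a simple $p$-connected graph with edge set~$E$, and let $r$ be the
rank function of its cycle matroid. If $X\subseteq E$ satisfies $r(X)<r(E)$
and $r(E\setminus X)<r(E)$, then $r(X)+r(E\setminus X)-r(E)\ge p-1$.
\end{proposition}

The \emph{fundamental graph} of a matroid with respect to a basis is the
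bipartite graph on the ground set that joins each element outside the basis to
the other elements of its fundamental circuit.

\begin{proposition}[Oum~\cite{Oum}]
\label{prop:fundamental}
The connectivity function of a binary matroid, as defined in
Section~\ref{sec:prelim}, equals the cut-rank function of each of its
fundamental graphs.
\end{proposition}

\begin{theorem}
\label{thm:w1}
\SMB{} is $\Wone$-hard with parameter~$k$, and has no $g(k)n^{o(k)}$-time
algorithm under ETH, for each of the following classes:
\begin{enumerate}
\item[(i)] connectivity functions of graphic matroids;
\item[(ii)] cut-rank functions of bipartite graphs;
\item[(iii)] cut functions of hypergraphs.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(G,k)$ be an instance of \textsc{Clique} with $k\ge2$, and let
$h=\binom{k+1}{2}$. By adding isolated vertices, we may assume that $G$ has
$p\ge h+2$ vertices; note that $p\ge k+2$. Obtain $H$ from~$G$ by adding an
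independent set of $p$ new vertices, each adjacent to all vertices of~$G$.
Then $H$ contains a spanning copy of $K_{p,p}$, so it is $p$-connected.
Moreover, $H$ has a clique of size $k+1$ if and only if $G$ has a clique of
size~$k$.

Let $E$ be the edge set of~$H$, and let $m=|E|\ge p^2>2h$. Let $H'$ be the
disjoint union of~$H$ and a matching with $m-2h$ edges. Our ground set is the
edge set of~$H'$, so a bisection has $m-h$ elements. Consequently, every
bisection~$X$ satisfies
\begin{equation}
\label{eq:both}
|E\cap X|\ge h\qquad\text{and}\qquad|E\setminus X|\ge h .
\end{equation}

\medskip\noindent\textbf{Graphic matroids.}
Let $f$ be the connectivity function of the cycle matroid of~$H'$. The
matching edges are coloops, so $f(X)=r(E\cap X)+r(E\setminus X)-r(E)$. We show
that some bisection has value at most~$k$ if and only if $H$ has a clique of
size $k+1$.

Suppose first that $Y$ is the edge set of such a clique. Then $|Y|=h$ and
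$r(Y)=k$. Since $p>h$, the graph $H-Y$ is connected. Hence $E\setminus Y$ is a
bisection of value~$k$.

Conversely, let $X$ be a bisection with $f(X)\le k$. Since $k<p-1$,
Proposition~\ref{prop:vertical} shows that one of $E\cap X$ and $E\setminus X$
has rank $r(E)$. The other one, say~$Y$, has rank $f(X)\le k$, and $|Y|\ge h$
by~\eqref{eq:both}. Let the connected components of the graph formed by~$Y$
have $a_1+1,\dots,a_\ell+1$ vertices, where each $a_i\ge1$. Then
$\sum_i a_i=r(Y)\le k$, and
\[
h\le|Y|\le\sum_{i=1}^{\ell}\binom{a_i+1}{2}\le\binom{k+1}{2}=h .
\]
The last inequality is strict unless $\ell=1$ and $a_1=k$. Thus $Y$ is the
edge set of a clique of size $k+1$.

\medskip\noindent\textbf{Cut-rank.}
Graphic matroids are binary, and a fundamental graph can be computed in
polynomial time. Hence (ii) follows from (i) and
Proposition~\ref{prop:fundamental}.

\medskip\noindent\textbf{Hypergraphs.}
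On the same ground set, take one hyperedge for each vertex of~$H'$, consisting
of the edges incident with it. The cut function~$f'$ of this hypergraph counts
the vertices incident with edges on both sides. We use the bound $k+1$ in
place of~$k$.

If $Y$ is the edge set of a clique of size $k+1$ in~$H$, then $E\setminus Y$
is a bisection with $f'(E\setminus Y)\le k+1$. Conversely, let $X$ be a
bisection with $f'(X)\le k+1$. Let $T$ be the set of vertices of~$H$ incident
with both $E\cap X$ and $E\setminus X$, so that $|T|\le k+1<p$. If each of
these two edge sets had an endpoint outside~$T$, then $T$ would separate those
two endpoints, contrary to the $p$-connectivity of~$H$. So one of the two sets
has all its endpoints in~$T$. By~\eqref{eq:both}, $T$ spans at least
$\binom{k+1}{2}$ edges, and therefore it is a clique of size $k+1$.

\medskip
All three reductions take polynomial time and increase the parameter by at
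most one. This proves both the $\Wone$-hardness and the bound under ETH.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that the fixed-parameter tractability of \textsc{Minimum
Bisection} does not extend to connectivity functions, which answers the
question of Oum and Soko{\l}owski. The obstacle is the exact balance
requirement. Relaxing the bound on the value to any function of~$k$ does not
help in the oracle model, whereas relaxing the balance by $\eps n$ makes the
problem tractable for every connectivity function. Table~\ref{tab:summary}
collects the results.

\begin{table}[ht]
\centering
\small
\begin{tabular}{lllll}
Functions & Imbalance & Value & Complexity & Reference\\ \hline
all & $0$ & $k$ & $(2n)^{3k}n^{O(1)}$ time & Cor.~\ref{cor:xp}\\
matroids (oracle) & $0$ & $g(k)$ & $\Omega(n^{k+1})$ queries
  & Cor.~\ref{cor:oracle}\\
graphic matroids & $0$ & $k$ & $\Wone$-hard & Thm.~\ref{thm:w1}\\
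cut-rank, hypergraph cuts & $0$ & $k$ & $\Wone$-hard & Thm.~\ref{thm:w1}\\
all & $\eps n$ & $k$ & $(20k/\eps)^{4k}n^{O(1)}$ time (rand.)
  & Cor.~\ref{cor:scheme}\\
matroids (oracle) & $\eps n$ & $k$ & no $g(k)(1/\eps)^{o(k)}n^{O(1)}$ time
  & Cor.~\ref{cor:oracle}
\end{tabular}
\caption{The complexity of finding a set with the given bounds on imbalance
and value, when a bisection of value at most~$k$ exists. Here $g$ is an
arbitrary function.}
\label{tab:summary}
\end{table}

We have not determined the constants in the exponents. For fixed~$k$, the
number of cubes needed to encode all sets of value at most~$k$ lies between
$\Omega(n^{2k})$ and $O(n^{3k})$. Is the lower bound the truth? It would also
be interesting to know whether Corollary~\ref{cor:scheme} can be derandomized.

\end{document}
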